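# Bloch Solitons in a Ferromagnetic Superfluid: Complete Classification and Exact Yrast Line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all exponentially localized travelling waves in the easy-plane phase of a one-dimensional spin-1 Bose-Einstein condensate at $g_s=-g_n/2$, the coupling at which two ferrodark solitons are known exactly. Two further exact families exist. One is a Bloch soliton, whose magnetization rotates through the core without vanishing. The other is a dark soliton that splits into two ferrodark solitons at its minimum speed. Every soliton is a nonlinear superposition of at most four elementary ones, at arbitrary separations. This classification gives the lowest energy at every momentum. We prove that all Bloch solitons attain it and are nonlinearly stable, with no symmetry imposed on the perturbation. The same holds for the static type-II ferrodark soliton when the quadratic Zeeman energy is at least $g_nn_b/3$.

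*Introduction—* The lowest energy of a superfluid at given momentum, its yrast line, singles out solitons that small perturbations cannot destroy. In a scalar condensate these are the grey solitons. A ferromagnetic spin-1 Bose-Einstein condensate (BEC) has more candidates, because it carries both superfluid and magnetic order. At $g_s=-g_n/2$, Yu and Blakie found two exact moving kinks in the transverse magnetization, the type-I and type-II ferrodark solitons (FDSs) [1], which extend their static wall [2]. Both are Ising walls, with $\psi_{+1}=\psi_{-1}$ and zero magnetization at the core.

Later work gave an exact static dark-dark-dark soliton and asked whether Bloch or Néel walls exist in this phase [3]. Static FDSs were found numerically to have spin-twist instabilities, and that of type II disappears as the quadratic Zeeman energy $q$ grows [4]. Motion in traps and collisions have also been studied [5,6], and Ref. [5] gives an exact moving dark soliton at $q=0$. Related results in other settings include static walls filled by a third component [7], Bloch–Néel complexes [8], and a classification of real stationary spin-1 states [9].

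In this Letter we solve the soliton problem at $g_s=-g_n/2$ for all three spin components, all velocities and all $q$ in the easy-plane phase. We obtain the Bloch wall sought in Ref. [3], a moving dark soliton at $q>0$, and all compounds, and we prove that nothing else exists. We then derive the yrast line and prove stability. The travelling-wave equation turns out to be one of the integrable quartic oscillators of Ref. [10]. Our tools are the binary Darboux transformation [11], a self-consistency condition of the kind used for fermionic kinks [12], and minimization at fixed momentum [13,14]. Proofs are in the Supplemental Material.

*Spin-1 BECs—* We set $\hbar=M=g_n=n_b=1$, with $M$ the atomic mass and $n_b$ the background density. For $g_s=-1/2$ the Hamiltonian density is

$$\mathcal H=\tfrac12|\psi'|^2+\tfrac12n^2-\tfrac14|\mathbf F|^2+q(n_{+1}+n_{-1}),\tag{1}$$

where $\psi=(\psi_{+1},\psi_0,\psi_{-1})^T$, $n_m=|\psi_m|^2$, $n=\sum n_m$ and $\mathbf F=\psi^\dagger\mathbf S\psi$. The easy-plane phase is $0<q<1$ [15]. Put $d_\pm=(1\pm q)/2$. The ground states have $n_0=d_+$ and $n_{\pm1}=d_-/2$. They form a torus, labelled by the phase $\theta$ of $\psi_0$ and the spin angle $\tau$ about $z$. We remove the factor $e^{-i\mu t}$, where $\mu=d_+$. The magnon and sound speeds are $c_{\rm m}=\sqrt{q/2}$ and $c_{\rm mp}=1/\sqrt2$.

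Introduce

$$\chi=\Big(\psi_0,\ \tfrac{i}{\sqrt2}(\psi_{+1}+\psi_{-1}),\ \tfrac1{\sqrt2}(\psi_{-1}-\psi_{+1})\Big),$$

so that $|\mathbf F|^2=n^2-|\chi\cdot\chi|^2$. Let $R$ be the real $2\times3$ matrix with columns $(\operatorname{Re}\chi_j,\operatorname{Im}\chi_j)^T$. Multiplication by $i$ becomes the rotation $J$ by $\pi/2$. Since $\operatorname{tr}(RR^T)^2=(n^2+|\chi\cdot\chi|^2)/2$, the grand canonical excitation energy is

$$E=\int\big(\tfrac12|R'|^2+W\big)dx,\qquad W=\tfrac12\operatorname{tr}(RR^T)^2-\operatorname{tr}RDR^T+\tfrac12(d_+^2+d_-^2),\tag{2}$$

with $D=\operatorname{diag}(d_+,d_-,d_-)$. For a profile moving at velocity $V$, the Gross-Pitaevskii equations (GPEs) become

$$\mathcal LR=2RD,\qquad \mathcal L=-\partial^2+2VJ\partial+2RR^T.\tag{3}$$

From now on $x$ stands for $x-Vt$, and $V\ge0$ without loss of generality. A *soliton* is a nonconstant solution of Eq. (3) that approaches ground states exponentially at both ends. For $V<c_{\rm m}$ this includes every nonconstant finite-energy solution.

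Let $R_0$ be the ground state $\chi=(\sqrt{d_+},i\sqrt{d_-},0)$, and let $\mathcal L_0$ be the corresponding operator. The function $fe^{\kappa x}$ solves $\mathcal L_0Y=\lambda Y$ exactly when, for some real or complex $\alpha$,

$$\sigma\equiv\kappa^2+\lambda=1-q\cos\alpha,\qquad 2V\kappa=q\sin\alpha,\qquad f\propto\big(\sin\tfrac\alpha2,\cos\tfrac\alpha2\big)^T.\tag{4}$$

We take equality in the last relation. Four choices of $(\lambda,\kappa)$ generate solitons (Table I).

**Table I.** Elementary solitons. Here $Q=\sqrt{V^4+q^2-2V^2}$, $c_{\rm FDS}^2=1-\sqrt{1-q^2}$ and $\cos\gamma=\sqrt2V$. In the first two rows $\kappa>0$ and $0\le\alpha\le\pi$. The two FDSs count as one at $V=c_{\rm FDS}$.

| | $\lambda$ | exponent | range | $E$ | $P$ |
|---|---|---|---|---|---|
| FDS I, II | $\kappa^2$ | $\kappa^2=\frac{1-V^2\mp Q}2$ | $V\le c_{\rm FDS}$ | $\frac43\kappa^3$ | $\alpha-q\sin\alpha$ |
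| Bloch | $1-q$ | $\kappa^2=2q-4V^2$ | $\frac{3q-1}4<V^2<\frac q2$ | $(1-q)\kappa+\frac13\kappa^3$ | $\alpha-q\sin\alpha$ |
| dark | $\frac{1-q^2}2$ | $\kappa=\sqrt{\frac12-V^2}+i\sqrt{V^2-\frac{q^2}2}$ | $\frac{q^2}2<V^2<\frac12$ | $\frac{2\sqrt2}3\sin^3\gamma$ | $2\gamma-\sin2\gamma$ |

*Propagating Bloch and dark solitons—* The first two rows of Table I share the wavefunction

$$\begin{aligned}\psi_0&=\sqrt{d_+}\,\big(\cos\tfrac\alpha2-i\sin\tfrac\alpha2\tanh\kappa x\big),\\ \psi_{\pm1}&=\sqrt{d_-/2}\,\big(i\sin\tfrac\alpha2-\cos\tfrac\alpha2\tanh\kappa x\big)\mp\tfrac{i\eta}{\sqrt2}\operatorname{sech}\kappa x,\end{aligned}\tag{5}$$

with $\eta^2=(\lambda-\kappa^2)/2$. The density is $n=1-\kappa^2\operatorname{sech}^2\kappa x$, and

$$\begin{aligned}F_x&=-\sqrt{1-q^2}\tanh\kappa x,\\ F_y&=2\eta\sqrt{d_+}\cos\tfrac\alpha2\operatorname{sech}\kappa x,\\ F_z&=-2\eta\sqrt{d_-}\sin\tfrac\alpha2\operatorname{sech}\kappa x.\end{aligned}\tag{6}$$

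The case $\eta=0$ gives the FDSs of Ref. [1]. The Bloch soliton has

$$\cos\tfrac\alpha2=V/c_{\rm m},\qquad \eta^2=\tfrac12(1-3q+4V^2),\tag{7}$$

and the sign of $\eta$ is its chirality. Its magnetization never vanishes. At rest $\mathbf F$ turns through the $z$ axis, and as $V\to c_{\rm m}$ it turns within the easy plane, as in the solitons of an easy-plane ferromagnet [16]. For $q\ge1/3$ the family branches off an FDS at $V_*=\sqrt{3q-1}/2$.

For $q<4/5$ we have $c_{\rm m}>c_{\rm FDS}$, so Bloch solitons exceed the FDS speed limit. The ratio of the two limits grows as $q^{-1/2}$ in a weak field.

The dark soliton is $\psi_0=\sqrt{d_+}\,\varphi_+$, $\psi_{\pm1}=\sqrt{d_-/2}\,\varphi_-$, where

$$\varphi_\pm=\frac{\cos\gamma\cosh y-i\sin\gamma\sinh y+w_\pm}{\cosh y+w},\qquad y=\sqrt2\,x\sin\gamma,\tag{8}$$

$$w=\frac{\sqrt{1-q^2}\cos\gamma}{\sqrt{\cos^2\gamma-q^2}},\qquad w_\pm=\sqrt{\frac{1\mp q}{1\pm q}}\ \frac{\cos^2\gamma\pm q}{\sqrt{\cos^2\gamma-q^2}}.$$

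It disappears at the speed of sound. As $V\to q/\sqrt2$, $w$ diverges and the soliton separates into two type-I FDSs. For $q\to0$ it reduces to the solution of Ref. [5].

*Complete set of solitons—* Fix $V$. Choose any nonempty set of the solitons that Table I allows at this speed, and a real position $x_j$ for each. Form a matrix $Y$ with one column $fe^{\kappa(x-x_j)}$ for each FDS or Bloch soliton. The dark soliton contributes two columns, the real and imaginary parts of this function. Let $b$ be a vector whose only nonzero entry belongs to the Bloch column, if present, and equals $\pm\sqrt{(\lambda-\kappa^2)/\kappa}$. With $\partial^{-1}=\int_{-\infty}^x$ and $e_3=(0,0,1)^T$, define

$$R=R_0-Y\Gamma^{-1}\big(\partial^{-1}Y^TR_0-be_3^T\big),\qquad \Gamma=1+\partial^{-1}(Y^TY).\tag{9}$$

**Result 1.** *For every $0<q<1$ and $V\ge0$, Eq. (9) is a soliton, with $n=1-(\ln\det\Gamma)''$. Up to a global phase and a spin rotation about $z$, there are no other solitons.*

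Different elementary solitons of equal velocity can therefore travel rigidly together at any separation. The static dark-dark-dark soliton of Ref. [3] is the case of two concentric FDSs at $V=0$. No soliton is faster than $\max(c_{\rm FDS},c_{\rm mp})$.

*Excitation energy and yrast line—* The momentum of a finite-energy state is

$$P=\int\operatorname{Im}(\psi^\dagger\psi')\,dx-\Delta\theta\pmod{2\pi},\tag{10}$$

where $\Delta\theta$ is the change of $\theta$ between the two ends. Both $E$ and $P$ are additive over the constituents of Eq. (9).

Equation (5) has $E=\sigma\kappa-\frac23\kappa^3$. At fixed $\alpha$, and hence at fixed $P$, this is largest at the FDS value $\kappa^2=\sigma/2$. A Bloch soliton thus always lies below the FDS of the same momentum. The lower of the two branches is

$$P=\alpha-q\sin\alpha,\qquad \mathcal E(P)=\sigma\kappa-\tfrac23\kappa^3,\qquad \kappa^2=\min\{\sigma/2,\ \sigma-1+q\},\tag{11}$$

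for $0\le\alpha\le\pi$. It is a Bloch soliton for $\sigma<2(1-q)$ and an FDS otherwise, and $d\mathcal E/dP=V$. We extend $\mathcal E$ to an even, $2\pi$-periodic function.

**Result 2.** *For every $0<q<1$, the infimum of $E$ over all states of momentum $P$ is*

$$\mathcal E_*(P)=\inf\Big\{\sum_j\mathcal E(P_j):\ \sum_jP_j=P \bmod 2\pi\Big\},\tag{12}$$

*where the sums are finite. For $q\le3/5$, $\mathcal E_*=\mathcal E$.*

For $q<1/3$ the whole yrast line consists of Bloch solitons.

*Stability—* We measure the distance between two states by

$$\|\psi'-\tilde\psi'\|_{L^2}+|\psi(0)-\tilde\psi(0)|+\big\|\sqrt{W(\psi)}-\sqrt{W(\tilde\psi)}\big\|_{L^2}.\tag{13}$$

The symmetries are translations, global phases, spin rotations about $z$, and $\psi_{+1}\leftrightarrow\psi_{-1}$.

**Result 3.** *Suppose that $0<P\le\pi$ and*

$$\mathcal E(p)/p>\mathcal E(P)/P\quad\text{for all }0<p<P.\tag{14}$$

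*Then the soliton of Eq. (11) is, up to symmetries, the only state of lowest energy at momentum $P$. It is also orbitally stable. That is, for each $\epsilon>0$, every sufficiently small $H^1$ perturbation evolves under the GPEs so as to stay within distance $\epsilon$ of the soliton, up to symmetries, for all time. Condition (14) holds for:*

- *every Bloch soliton, at every $q$;*
- *every type-II FDS with $V\le V_*$, when $1/3\le q\le3/5$;*
- *every type-II FDS with $E/P<V_*$, including the static one, when $q>3/5$.*

In contrast, an FDS with $\kappa^2<1-q$ is not even a local minimum of $E$ at fixed $P$. A small $\eta$ term in Eq. (5) leaves $P$ unchanged and changes $E$ by $\eta^2(\kappa^2-1+q)/\kappa$ to leading order. For the static type-II FDS the dividing value is exactly $q=1/3$, which accounts for the disappearance of its spin-twist instability in Ref. [4].

*Conclusion—* At $g_s=-g_n/2$ the two FDSs are two of exactly four elementary solitons. The Bloch soliton replaces them as the lowest state at small momentum, and at all momenta in a weak field. Our results concern one-dimensional mean-field theory at this coupling. They do not decide the dynamical stability of the dark soliton, of the compounds, or of FDSs not covered by Result 3.

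**References**

[1] X. Yu and P. B. Blakie, Phys. Rev. Lett. **128**, 125301 (2022); arXiv:2104.12967.
[2] X. Yu and P. B. Blakie, Phys. Rev. Res. **3**, 023043 (2021).
[3] X. Yu and P. B. Blakie, Phys. Rev. Res. **4**, 033056 (2022).
[4] X. Yu and P. B. Blakie, Phys. Rev. A **110**, L061303 (2024).
[5] J. Biguo and X. Yu, arXiv:2504.12980.
[6] *Ferrodark soliton collisions: Breather formation, pair reproduction, and spin-mass separation*, arXiv:2509.04769.
[7] B. A. Malomed, arXiv:2110.14522.
[8] I. V. Barashenkov, S. R. Woodford, and E. V. Zemlyanaya, Phys. Rev. Lett. **90**, 054103 (2003).
[9] X. Luo, C. Wei, J. Wei, and M. Zhen, arXiv:2610.04411.
[10] A. P. Fordy, S. Wojciechowski, and I. Marshall, Phys. Lett. A **113**, 395 (1986).
[11] V. B. Matveev and M. A. Salle, *Darboux Transformations and Solitons* (Springer, 1991).
[12] D. A. Takahashi and M. Nitta, Phys. Rev. Lett. **110**, 131601 (2013).
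[13] F. Béthuel, P. Gravejat, and J.-C. Saut, Contemp. Math. **473**, 55 (2008).
[14] T. Cazenave and P.-L. Lions, Commun. Math. Phys. **85**, 549 (1982).
[15] Y. Kawaguchi and M. Ueda, Phys. Rep. **520**, 253 (2012).
[16] A. M. Kosevich, B. A. Ivanov, and A. S. Kovalev, Phys. Rep. **194**, 117 (1990).

---

# Supplemental Material

## I. Small deviations from the ground state

Perturb $R_0$ by $\delta\chi_1=a_1+ib_1$, $\delta\chi_2=i(a_2+ib_2)$ and $\chi_3$. To second order,

$$W=2d_+a_1^2+2d_-a_2^2+\big(\sqrt{d_-}\,b_1-\sqrt{d_+}\,b_2\big)^2+q(\operatorname{Re}\chi_3)^2.$$

Consider modes $e^{sx}$ of the linearized Eq. (3), and put $z=s^2/2$. The determinant of the $(\chi_1,\chi_2)$ sector is

$$\begin{aligned}&[(d_--z)(2d_+-z)+2V^2z]\,[(d_+-z)(2d_--z)+2V^2z]-d_+d_-(2d_+-z)(2d_--z)\\&\qquad=z\,(z-1+2V^2)\,[z^2-2(1-V^2)z+1-q^2].\end{aligned}\tag{S1}$$

The $\chi_3$ sector gives $s^2(s^2-2q+4V^2)=0$.

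For $V<c_{\rm m}$, the only exponents on the imaginary axis are four zeros. The Fourier symbol of the quadratic part of $E-VP$ is therefore nonsingular at nonzero wavenumber. It is positive at $V=0$, so it stays positive. Hence the quadratic parts obey

$$E_2\ge c_{\rm m}|P_2|.\tag{S2}$$

Near the torus, use as coordinates $\theta$, $\tau$ and the normal displacement $\xi\in\mathbb R^4$, taken in the rotated frame. The density $\operatorname{Im}\psi^\dagger\psi'-\theta'$ is then $O\big(|\xi|(|\theta'|+|\tau'|+|\xi'|)\big)$. So $P$ is well defined whenever $E$ is finite.

A finite-energy solution of Eq. (3) has $\xi\to0$ and $R'\to0$ at infinity. The two conserved currents, of mass and of $F_z$, then express $\theta'$ and $\tau'$ as smooth functions of $(\xi,\xi')$ that vanish at the origin. This removes the four zero exponents. For $V<c_{\rm m}$ the remaining equilibrium is hyperbolic, so the solution converges exponentially.

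## II. Wavefunctions of the solitons

Write $\nabla Y=Y'-VJY$ for columns, and $\nabla X=X'-V[J,X]$ for $2\times2$ matrices acting on them. Let $D_0=R_0R_0^T=\operatorname{diag}(d_+,d_-)$. Let $\mathcal X$ be the space of $\mathbb R^2$-valued exponential polynomials whose exponents have positive real part. On $\mathcal X$ define $\mathcal M=\nabla-D_0\partial^{-1}$. Then

$$\mathcal L_0=-\nabla^2+2D_0-V^2=\partial^2-2\partial\mathcal M.\tag{S3}$$

In particular $\mathcal M$ commutes with $\mathcal L_0$. On the function in Eq. (4) it has eigenvalue $(\kappa^2-\lambda)/2\kappa$.

**Lemma 1.** *Let the columns of $Y$ lie in $\mathcal X$, with $\mathcal L_0Y=Y\Lambda$ and $\mathcal MY=YH$ for constant matrices $\Lambda$ and $H$. Let a symmetric matrix $\Gamma_0$ and a vector $b$ satisfy*

$$\Lambda^T\Gamma_0=\Gamma_0\Lambda,\qquad \Gamma_0H+H^T\Gamma_0=-bb^T,\qquad \Lambda^Tb=(1-q)b.\tag{S4}$$

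*Put $\Gamma=\Gamma_0+\partial^{-1}(Y^TY)$ and $G=R_0^T\partial^{-1}Y-e_3b^T$. Wherever $\Gamma$ is invertible, $R=R_0-Y\Gamma^{-1}G^T$ solves Eq. (3), and*

$$RR^T=D_0-\nabla X,\qquad X=Y\Gamma^{-1}Y^T.\tag{S5}$$

*Proof.* Since $R_0e_3=0$, we have $R_0G=\nabla Y-YH$. It follows that

$$G^TG=Y^TY-\Gamma H-H^T\Gamma,$$

because both sides have the same derivative and agree at $-\infty$ by Eq. (S4). Insert these two relations into $RR^T$. The terms containing $H$ cancel, leaving

$$RR^T=D_0-Y\Gamma^{-1}(\nabla Y)^T-(\nabla Y)\Gamma^{-1}Y^T+X^2=D_0-\nabla X.$$

Next suppose that $\mathcal L_0U=U\Lambda_U$, $Z'=Y^TU$, and

$$\Lambda^TZ-Z\Lambda_U=Y^T\nabla U-(\nabla Y)^TU.\tag{S6}$$

The two sides of Eq. (S6) have the same derivative, so it only needs checking at $-\infty$. By Eq. (S4) it holds for $(U,Z,\Lambda_U)=(Y,\Gamma,\Lambda)$ and for $(R_0,G^T,2D)$.

For $\tilde U=U-Y\Gamma^{-1}Z$, differentiation gives

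$$\nabla\tilde U=\nabla U-(\nabla Y)\Gamma^{-1}Z-X\tilde U.$$

Differentiate again, and use Eq. (S6) for both $U$ and $Y$:

$$\nabla^2\tilde U=\nabla^2U-(\nabla^2Y)\Gamma^{-1}Z-2(\nabla X)\tilde U+Y\Gamma^{-1}Z\Lambda_U-Y\Lambda\Gamma^{-1}Z.$$

Therefore

$$(\mathcal L_0-2\nabla X)\tilde U=\tilde U\Lambda_U.\tag{S7}$$

For $U=R_0$, Eqs. (S5) and (S7) give Eq. (3). ∎

The trace of Eq. (S5) is $n=1-(\ln\det\Gamma)''$.

For the data of Eq. (9), $\Gamma_0=1$ and $\Lambda$ is diagonal. The block of $H$ is $0$ for an FDS, $-|b|^2/2$ for the Bloch soliton, and antisymmetric for the dark soliton. Thus Eq. (S4) holds, and $\Gamma>0$ everywhere.

The entries of Table I available at one speed have distinct $\lambda$, so the columns of $Y$ are independent. Writing $Y=Y_0e^{Kx}$, with $K$ block diagonal, shows that $R$ converges exponentially as $x\to+\infty$. The first integral $|R'|^2=2W$ makes the limit a ground state. This proves the first half of Result 1.

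A single column, after centring, gives

$$R=[1-(1+\tanh\kappa x)ff^T]R_0+\eta\operatorname{sech}(\kappa x)\,fe_3^T.$$

Multiplied by the phase $e^{i\alpha/2}$, this is Eq. (5). For the dark pair, $f\cdot f=1$ and $f\cdot\bar f=\cos\gamma/q$. Inverting the $2\times2$ matrix $\Gamma$ gives Eq. (8), up to a translation and the phase $e^{i\gamma}$.

Both formulas can also be checked in the complex form of Eq. (3),

$$-\chi_j''+2iV\chi_j'+n\chi_j+(\chi\cdot\chi)\chi_j^*=2D_{jj}\chi_j.$$

For Eq. (5), $\chi\cdot\chi=1-\sigma+\kappa^2\operatorname{sech}^2\kappa x-2iV\kappa\tanh\kappa x$. For Eq. (8),

$$n-1=2(n_0-d_+)=-\frac{2\sin^2\gamma\,(1+w\cosh y)}{(\cosh y+w)^2},\tag{S8}$$

$$\chi\cdot\chi=q\,\frac{(\cos\gamma\cosh y-i\sin\gamma\sinh y+w/\cos\gamma)^2-\sin^4\gamma/(\cos^2\gamma-q^2)}{(\cosh y+w)^2}.$$

## III. Completeness

Use the symmetries to make a given soliton tend to $R_0$ as $x\to-\infty$. We use the strong unstable manifold theorem: solutions that approach an equilibrium exponentially as $x\to-\infty$ form a manifold, tangent to the linear modes with $\operatorname{Re}s>0$. We first show that Lemma 1 fills this manifold, and then select the solutions that never blow up.

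### A. Kernel form of Lemma 1

Consider kernels $\mathcal C(x,y)=Y(x)CY(y)^T$, with $C$ symmetric and the columns of $Y$ in $\mathcal X$. Operators act on $x$, and $\mathcal C^t(x,y)=\mathcal C(y,x)^T$. Suppose that $A\in\mathcal X$, $\mathcal L_0A=(1-q)A$, and

$$\mathcal L_0\mathcal C=(\mathcal L_0\mathcal C)^t,\qquad \mathcal M\mathcal C+(\mathcal M\mathcal C)^t=-A(x)A(y)^T.\tag{S9}$$

Choose $Y$ with independent columns and $C$ invertible. Apply to Eq. (S9) any linear functional that annihilates these columns, first in both variables and then in $x$ alone. This shows that $A$, $\mathcal L_0Y$ and $\mathcal MY$ lie in their span. With $A=YCb$ and $\Gamma_0=C^{-1}$, the conditions become Eq. (S4).

The solution of Lemma 1 can then be written

$$R(x)=\big[(1+\mathcal C_x)^{-1}(R_0+Ae_3^T)\big](x),\tag{S10}$$

where $\mathcal C_x$ is the integral operator with kernel $\mathcal C$ on $(-\infty,x)$. For small $(\mathcal C,A)$ in a finite-dimensional space, Eq. (S10) is regular on $x\le1$ and smooth in the parameters.

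### B. Counting solutions

Let $\nu$ be the number of roots $s$ of Eq. (S1) with positive real part, counted with multiplicity. The $\chi_3$ sector has one more growing mode when $V<c_{\rm m}$, namely $A_V=fe^{\kappa x}$ with $\kappa^2=2q-4V^2$.

Let $\mathcal K_V$ be the linear space of pairs $(\mathcal C,\rho)$ that obey Eq. (S9) with right-hand side $-\rho A_V(x)A_V(y)^T$. For $V\ge c_{\rm m}$, omit $\rho$ and $A_V$ throughout.

*The subspace $\rho=0$ has dimension at most $\nu$.* On this subspace, the derivative of Eq. (S10) at zero is

$$\delta R=-\int_{-\infty}^x\mathcal C(x,y)R_0\,dy.$$

This is a linear mode of the $(\chi_1,\chi_2)$ sector that decays at $-\infty$. We show that $\mathcal C\mapsto\delta R$ is injective.

If $\delta R=0$, Eq. (S5) gives $\nabla[\mathcal C(x,x)]=0$. A matrix annihilated by $\nabla$ has constant norm, so decay forces $\mathcal C(x,x)=0$. In the variables $x=u+v$, $y=u-v$, the first of Eqs. (S9) reads

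$$\nabla_u\,\partial_v\mathcal C=V(J\,\partial_u\mathcal C+\partial_u\mathcal C\,J)+2[D_0,\mathcal C].$$

The same argument shows inductively that every $v$-derivative of $\mathcal C$ vanishes at $v=0$. By analyticity, $\mathcal C=0$.

*The space $\mathcal K_V$ has dimension at least $\nu+1$, or $\nu$ if $V\ge c_{\rm m}$.* It contains the following kernels.

1. The kernel $ff^Te^{\kappa(x+y)}$, with $\lambda=\kappa^2$, for each root of $4\kappa^4-4(1-V^2)\kappa^2+1-q^2$ with $\operatorname{Re}\kappa>0$. Take real and imaginary parts if the roots are complex.
2. For $V<c_{\rm mp}$, the kernel $f_+f_-^Te^{\kappa_+x+\kappa_-y}$ plus its transpose. Here $\kappa_\pm=\sqrt{1/2-V^2}\pm\sqrt{q^2/2-V^2}$ and $\lambda=\kappa_+\kappa_-$. The two eigenvalues of $\mathcal M$ are opposite.
3. For $V<c_{\rm m}$, the kernel $A_V(x)A_V(y)^T$, with $\rho=(1-q-\kappa^2)/\kappa$.

Their growth rates along $x=y$ are the $\nu$ roots of Eq. (S1) and, in the last case, $2\sqrt{2q-4V^2}$. These are distinct for all but finitely many $V$, which gives the bound at those speeds.

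At an exceptional speed, take the limit from above, along which the number of growing modes is constant. The listed kernels are annihilated in each variable by a monic polynomial in $\partial$. This polynomial has fixed degree, coefficients continuous in $V$, and roots in the right half-plane. On this finite-dimensional space, with Taylor coefficients as coordinates, Eq. (S9) is a linear system continuous in $V$. Its nullity cannot decrease in the limit.

The two bounds imply that $\mathcal C\mapsto\delta R$ is onto the $\nu$ growing modes. For $V<c_{\rm m}$ they also give an element $(\mathcal C_1,1)\in\mathcal K_V$.

Insert $\mathcal C=\mathcal C_0+\epsilon^2\mathcal C_1$ and $A=\epsilon A_V$ into Eq. (S10), with $(\mathcal C_0,0)\in\mathcal K_V$. The derivative with respect to $(\mathcal C_0,\epsilon)$ at zero is an isomorphism onto all growing modes. By the inverse function theorem, these solutions fill a neighbourhood of $R_0$ in the unstable manifold. After a translation, every soliton therefore has the form given in Lemma 1, with $\Gamma_0$ invertible and the columns of $Y$ independent.

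### C. Regularity

At a first real zero of the analytic function $\det\Gamma$, the density $1-(\ln\det\Gamma)''$ would diverge. So $\Gamma$ has constant signature. It is positive for large $x$, because no nonzero element of $\mathcal X$ is square integrable. Hence $\Gamma_0>0$, and a change of basis makes $\Gamma_0=1$.

Now $\Lambda$ is symmetric and commutes with $H$, and $H+H^T=-bb^T$. On an eigenspace of $\Lambda$ with $\lambda\ne1-q$, the vector $b$ has no component and $H$ is antisymmetric. It splits into zero blocks and $2\times2$ blocks with eigenvalues $\pm i\beta\neq0$. By Eq. (S3), an eigenfunction with $\mathcal MY=i\beta Y$ obeys $Y''-2i\beta Y'=\lambda Y$. Decay at $-\infty$ forces $Y\propto fe^{\kappa x}$, with $\kappa=a+i\beta$, $a>0$ and $\lambda=|\kappa|^2$.

- If $\beta=0$, Eq. (4) gives $(1-2\kappa^2)^2+4V^2\kappa^2=q^2$. This is an FDS.
- If $\beta\ne0$, Eq. (4) gives $4(a^2+V^2)\kappa^2-4a\kappa+1-q^2=0$. The sum and product of its roots give $a^2+V^2=1/2$ and $|\kappa|^2=(1-q^2)/2$. This is the dark soliton.

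For $\lambda=1-q$, Eq. (4) becomes $\kappa^2(\kappa^2-2q+4V^2)=0$, so the only possible column is a multiple of $A_V$. The condition $2H=-|b|^2$ requires $\kappa^2\le1-q$. Strict inequality gives the Bloch soliton, and equality gives an FDS.

Each entry occurs at most once, because the columns are independent. The constant multiplying it fixes its position. This completes the proof of Result 1.

## IV. Energy and momentum

Let $\delta N=\int(n-1)dx$ and $\delta N_0=\int(n_0-d_+)dx$. A soliton has the first integrals $|R'|^2=2W$ and $\operatorname{Im}\psi^\dagger\psi'=V(n-1)$. Contracting Eq. (3) with $R$ and integrating gives

$$E=\int|R'|^2dx=\tfrac23\big[(V^2-d_-)\delta N-q\,\delta N_0\big],\qquad P=V\delta N-\Delta\theta.\tag{S11}$$

For Eq. (5), $\delta N=-2\kappa$ and $\Delta\theta=-\alpha$. Direct integration gives $E=\frac23\kappa(\sigma+\eta^2)=\sigma\kappa-\frac23\kappa^3$. For Eq. (8), $\Delta\theta=-2\gamma$, and Eq. (S8) gives $\delta N=2\delta N_0=-2\sqrt2\sin\gamma$. These are the entries of Table I.

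*Additivity.* The growth of $\det\Gamma$ shows that $\delta N=-2\operatorname{tr}K$, which is additive. Let $g$ be the first column of $G^T$. Then $n_0-d_+=-(g^T\Gamma^{-1}g)'$. Thus $\delta N_0$ and $R(+\infty)$ can be computed with $\Gamma$ replaced by $\Omega=\partial^{-1}(Y^TY)$ and $b$ by zero, and the resulting expressions do not depend on $x$.

Split $Y=(Y_1,Y_2)$, where $Y_1$ describes one elementary soliton, and eliminate this block:

$$\tilde R_0=R_0-Y_1\Omega_{11}^{-1}G_1^T,\qquad \tilde Y=Y_2-Y_1\Omega_{11}^{-1}\Omega_{12}.$$

Here $\tilde R_0$ is the ground state to the right of that soliton. By Eq. (S7), $\tilde Y$ solves the linear problem on this background, with the same eigenvalues and exponents as $Y_2$.

Differentiation shows that the Schur complement of $\Omega_{11}$ is $\tilde\Omega=\partial^{-1}(\tilde Y^T\tilde Y)$. Likewise $\tilde G^T\equiv G_2^T-\Omega_{21}\Omega_{11}^{-1}G_1^T=\partial^{-1}\tilde Y^T\tilde R_0$. Block inversion then gives

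$$R(+\infty)=\tilde R_0-\tilde Y\tilde\Omega^{-1}\tilde G^T,\qquad g^T\Omega^{-1}g=g_1^T\Omega_{11}^{-1}g_1+\tilde g^T\tilde\Omega^{-1}\tilde g.$$

Since $\tilde R_0$ differs from $R_0$ by a symmetry, induction shows that $\Delta\theta$ and $\delta N_0$ are additive. By Eq. (S11), so are $E$ and $P$.

*Comparison of the branches.* An FDS has $E\ge\mathcal E(P)$, with strict inequality when $\sigma<2(1-q)$. For the dark soliton we claim

$$E>2\,\mathcal E(P/2).\tag{S12}$$

Consider the Bloch energy formula for all $0\le\alpha\le\pi$,

$$e(p,q)=\sqrt{2q}\,\big[(1-q)\sin\tfrac\alpha2+\tfrac{2q}3\sin^3\tfrac\alpha2\big],\qquad p=\alpha-q\sin\alpha.$$

At fixed $p>0$,

$$\partial e/\partial q=(1-q)\sin\tfrac\alpha2\big/\sqrt{2q}>0.$$

By Table I, $(E/2,P/2)$ equals the energy and momentum of the FDS with $\alpha=\gamma$ at Zeeman energy $q'=\cos\gamma>q$. The FDS maximizes $\sigma\kappa-\frac23\kappa^3$, so $E/2\ge e(P/2,q')>e(P/2,q)$.

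At Zeeman energy $q$, the momentum $P/2$ corresponds to some $\alpha<\gamma$. Then $\sigma<1-q^2<2(1-q)$, so $e(P/2,q)=\mathcal E(P/2)$. This proves Eq. (S12).

The function $\mathcal E_*$ is subadditive. Together with additivity, this shows that every soliton has $E\ge\mathcal E_*(P)$.

## V. Lower bound and stability

### A. Splitting a sequence of states

**Lemma 2.** *Let $c<c_{\rm m}$, and let a sequence of states have $E\to E_\infty<\infty$ and $P\to P_\infty$. Along a subsequence there are finitely many profiles $\psi^j$, each a local limit of translates of the sequence, and a real number $p$ such that*

$$P_\infty=\sum_jP(\psi^j)+p\pmod{2\pi},\qquad E_\infty\ge\sum_jE(\psi^j)+c|p|.\tag{S13}$$

*Proof.* Consider an interval $I$ on which the distance to the torus is at most $\delta$. There the energy and momentum densities differ from their quadratic parts by $O(\delta)$ times the energy density. Extend $\xi$ linearly to zero beyond the ends of $I$, keeping $\theta$ and $\tau$ constant. For small $\delta$, Eq. (S2) gives

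$$E_I\ge c|P_I|-\mathrm{const}\sum_{\rm ends}|\xi|^2.\tag{S14}$$

Any point farther than $\delta$ from the torus has a fixed positive amount of energy within unit distance of it. Such points therefore form boundedly many clusters of bounded size. Along a subsequence, we may assume that the separations of the clusters diverge.

Translate each cluster to the origin and pass to a limit $\psi^j$, locally uniformly and weakly in $H^1_{\rm loc}$. On $[-L,L]$ the momentum converges and the energy is lower semicontinuous. Apply Eq. (S14) to the remaining intervals and let $L\to\infty$. The end terms vanish, which gives Eq. (S13). ∎

### B. The yrast line

Since $\mathcal E(p)/p\to c_{\rm m}$ as $p\to0$, we have $\mathcal E_*(p)\le c_{\rm m}|p|$. Subadditivity then makes $\mathcal E_*$ Lipschitz with constant $c_{\rm m}$.

Fix $0<r<1$ and take a minimizing sequence for $E-r\mathcal E_*(P)$. Its energy is bounded. Lemma 2 with $c=rc_{\rm m}$ gives

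$$\inf\,[E-r\mathcal E_*(P)]\ge\sum_j\big[E(\psi^j)-r\mathcal E_*(P(\psi^j))\big].\tag{S15}$$

Add a compactly supported perturbation to the sequence near one cluster. The changes of $E$ and $P$ converge to the changes $\Delta E$ and $\Delta P$ for the profile $\psi^j$. Minimality requires $\Delta E\ge-rc_{\rm m}|\Delta P|$. To first order, $|\delta E|\le rc_{\rm m}|\delta P|$ for every perturbation. Hence $\delta E=V\delta P$ for some $|V|\le rc_{\rm m}$, which is Eq. (3).

By Sec. I, each $\psi^j$ is a soliton. By Sec. IV, each term on the right of Eq. (S15) is nonnegative. Letting $r\to1$ proves $E\ge\mathcal E_*(P)$ for all states.

Conversely, place solitons of momenta $P_j$ far apart, matching their backgrounds by symmetries. The error in $P$ tends to zero and is removed by a small local perturbation. So the bound is sharp, which proves Eq. (12).

### C. Orbital stability

Assume Eq. (14) and put $v=\mathcal E(P)/P$. Then $v<c_{\rm m}$, because the Bloch branch has slope below $c_{\rm m}$. Define $h(p)=v\min(|p|,P)$ for $|p|\le\pi$, extended periodically.

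The function $h$ is subadditive. Since $\mathcal E$ increases strictly on $[0,\pi]$, we have $\mathcal E\ge h$, with equality only at $0$ and $\pm P$. Hence $\mathcal E_*\ge h$, and $\mathcal E_*(P)=\mathcal E(P)$.

Take any sequence with $E\to\mathcal E(P)$ and momentum tending to $P$. Apply Lemma 2 with $v<c<c_{\rm m}$. The bound $E\ge h$ and subadditivity force $p=0$, and $E=h$ for every profile.

Each profile thus minimizes $E-h$. As in Sec. V B, it is a soliton, now with $|V|\le v$. Each of its elementary constituents must also have $E=h$. By Sec. IV, such a constituent lies on the curve (11) and has momentum $\pm P$ and energy $\mathcal E(P)$. The total energy allows exactly one.

The sequence therefore converges to this soliton up to symmetries. No energy is lost in the limit, so $\psi'$ and $\sqrt W$ converge strongly in $L^2$. This is convergence in the distance (13). A constant sequence gives uniqueness of the minimizer.

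For an $H^1$ perturbation $u$ of the soliton, the GPEs are locally well posed by the usual contraction argument, and they conserve $E$ and $P$. The energy bounds $\|\psi\|_\infty$ and $\|\psi'\|_{L^2}$, and Grönwall's inequality then bounds $\|u\|_{L^2}$ on finite times. So solutions are global.

If stability failed, there would be initial perturbations tending to zero and times at which the solutions are at least $\epsilon$ from the orbit. By conservation of $E$ and $P$, the states at those times would form a sequence of the kind just considered. This is a contradiction.

### D. Range of condition (14)

On the Bloch part of Eq. (11), the slope $V=c_{\rm m}\cos(\alpha/2)$ decreases strictly. So Eq. (14) holds there.

On the FDS part, $\sigma\ge2(1-q)$ and

$$V^2=1-\frac\sigma2-\frac{1-q^2}{2\sigma}.$$

This increases for $\sigma<\sqrt{1-q^2}$ (type I) and decreases for $\sigma>\sqrt{1-q^2}$ (type II).

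If $q\le3/5$, then $2(1-q)\ge\sqrt{1-q^2}$. Only type II occurs and $\mathcal E$ is strictly concave on $[0,\pi]$. Condition (14) then holds for every $P$, and $\mathcal E_*=\mathcal E$.

If $q>3/5$, the slope is at least $V_*$ up to the point where the two types meet, and $\mathcal E$ is concave beyond it. Any type-II FDS with $E/P<V_*$ therefore satisfies Eq. (14). The static one does, since

$$\frac EP=\frac{4d_+^{3/2}}{3\pi}<\frac4{3\pi}<\frac1{\sqrt5}<V_*.$$

This completes the proofs of Results 2 and 3.
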